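\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Flops for co-rank one foliations on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when flops exist for F-dlt co-rank one foliations on $\Q$-factorial projective threefolds. A flopping contraction is of Fano type if and only if its exceptional curves form no loop, and this always holds when the Picard number drops by one. For the contraction of an extremal ray, the same condition is equivalent to the existence of all $D$-flops.

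We also show that loops occur: there is a foliation with simple singularities on a smooth projective threefold with a flopping contraction which has no flop.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the classical Minimal Model Program, flops account for the non-uniqueness of minimal models \cite{Kaw08}. For klt pairs, their existence follows from that of flips \cite{BCHM10}, because a small change of the boundary turns a flop into a flip. No such change is available when the exceptional locus contains a log canonical centre, and an example of Koll\'ar shows that the flop may then fail to exist \cite[Exercise 96]{Kol08}. For co-rank one foliations on threefolds, the program was carried out in \cite{Spi20,CS21,SS22}, and its outputs are connected by flops \cite{JV23,CM24}. Whether a given flopping contraction has a flop is a separate question. Every curve of simple singularities of a foliation is a log canonical centre, so the difficulty in Koll\'ar's example is present even when the threefold is smooth and the boundary is empty.

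Cascini, Mascharak and Spicer \cite{CMS26} constructed flops for klt foliated pairs of co-rank one on threefolds. They also treated F-dlt foliations on smooth threefolds when the exceptional locus is an irreducible curve contained in a normal, relatively anti-ample separatrix. Chaudhuri and Liu \cite{CL26} constructed flops for canonical co-rank one foliations with algebraic leaves, and for co-rank one foliations on threefolds when the exceptional locus contains no log canonical centre. Both papers give counterexamples in co-rank at least two.

\medskip

Here we treat F-dlt foliations of co-rank one on threefolds with no assumption on the leaves, the separatrices or the log canonical centres.

\subsection{Statement of main results}

Our first result identifies the only obstruction, which is topological. Flopping contractions, $D$-flops and loops are defined in Section \ref{s_flopping}.

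\begin{theorem}\label{T_main}
Let $X$ be a $\Q$-factorial projective threefold and let $(\F,\Delta)$ be an F-dlt foliated pair of co-rank one on $X$. Let $f\colon X\to Z$ be a $(K_\F+\Delta)$-flopping contraction whose exceptional curves are tangent to $\F$.

Then the following are equivalent:
\begin{enumerate}
\item $X$ is of Fano type over $Z$;
\item $K_\F+\Delta\equiv f^*H$ for a $\Q$-Cartier $\Q$-divisor $H$ on $Z$;
\item $Z$ has rational singularities;
\item $\Exc f$ contains no loop.
\end{enumerate}
If they hold, the $D$-flop exists for every $f$-anti-ample divisor $D$.
\end{theorem}

The tangency assumption is automatic if $\lfloor\Delta\rfloor=0$ (cf. Lemma \ref{l_tangent}). Condition (2) holds whenever the Picard number drops by one, so we obtain:

\begin{corollary}[Existence of flops]\label{C_flops}
Let $X$ be a $\Q$-factorial projective threefold and let $(\F,\Delta)$ be an F-dlt foliated pair of co-rank one with $\lfloor\Delta\rfloor=0$. Let $f\colon X\to Z$ be a $(K_\F+\Delta)$-flopping contraction with $\rho(X)=\rho(Z)+1$.

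Then the $D$-flop exists for every $f$-anti-ample divisor $D$.
\end{corollary}

The contraction of an extremal ray may lower the Picard number by more than one, since a divisor which is trivial on the ray need not descend. For these contractions, our criterion is also necessary:

\begin{theorem}\label{T_converse}
In the setting of Theorem \ref{T_main}, assume that the curves contracted by $f$ are numerically proportional.

Then the $D$-flop exists for every $f$-anti-ample divisor $D$ if and only if $\Exc f$ contains no loop.
\end{theorem}

\subsection{Contractions without a flop}

The obstruction occurs already for the mildest singularities. In particular, the additional hypotheses of \cite[Theorem 1.2]{CMS26} cannot all be removed, and neither can algebraic integrability in \cite[Theorem B]{CL26}.

\begin{theorem}\label{T_example}
There exist a smooth projective threefold $X$, a co-rank one foliation $\F$ with simple singularities on $X$ and a $K_\F$-flopping contraction $f\colon X\to Z$ such that
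\begin{enumerate}
\item $\Exc f$ consists of two numerically equivalent smooth rational curves which meet at two points, and
\item there is no $f$-anti-ample divisor $D$ for which the $D$-flop exists.
\end{enumerate}
\end{theorem}

Finally, the implication from (2) to (1) in Theorem \ref{T_main} fails for canonical foliations which are not F-dlt:

\begin{theorem}\label{T_canonical}
There exist a smooth projective threefold $X$, a canonical co-rank one foliation $\F$ on $X$, a $K_\F$-flopping contraction $f\colon X\to Z$ and an $f$-anti-ample divisor $D$ such that $K_\F$ is the pull-back of a semi-ample divisor on $Z$ and the $D$-flop does not exist.
\end{theorem}

We do not know whether (4) implies (1) for all canonical foliations.

\subsection{Sketch of the proof}

Let $S$ be the sum of the formal separatrices which meet a fibre of $f$, and let $L=K_\F-(K_X+S)$. The pair $(X,\Delta+S)$ is log canonical and $L$ is nef. This comparison, and the use of Elkik's theorem to make $S$ algebraic, are due to Cascini and Spicer \cite{CS21}, who constructed flips in this way. For a flip, $K_X+\Delta+S$ is negative on the fibre, so any small decrease of the boundary gives a suitable klt pair. For a flop, we have to find a direction in which the boundary can be decreased.

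After contracting the curves on which $L$ is trivial, we may assume that $L\equiv 0$. Each of conditions (2) and (4) then implies that $L$ is torsion. On a finite cover, the foliation is therefore defined by a single logarithmic $1$-form. Its residues $\lambda_i$ give a numerical relation $\sum\lambda_iS_i\equiv 0$ among the invariant divisors, which is a global form of the Camacho--Sad formula \cite{CaS82}. Camacho--Sad indices are used in \cite{CMS26} to find an additional separatrix. We use instead that the space of numerical relations is defined over $\Q$ and that, by non-resonance, these relations do not all vanish along any divisor over the fibre. The maximum of finitely many of them is a nef divisor on a resolution, and subtracting a small multiple of it from the boundary gives a klt pair.

At a cusp of a Hilbert modular surface, the residues are multiplied by a unit of a real quadratic field as we go around the exceptional cycle, so there is no such form. Both examples are built from such a cusp.

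\section{Preliminary results}

All varieties are defined over $\CC$, and the boundary $\Delta$ of a foliated pair is an effective $\Q$-divisor. We follow \cite{KM98} for pairs and \cite{CS21} for foliations.

\subsection{Foliations}\label{s_foliations}

Let $\F$ be a co-rank one foliation on a normal threefold $X$. We write $\F_Y$ for its transform on a birational model $Y$, and we set $N_\F=K_\F-K_X$, so that $\cO_X(-N_\F)$ is the conormal sheaf. For a prime divisor $E$ over $X$, we let $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. Thus $(\F,\Delta)$ is log canonical if $a(E,\F,\Delta)\ge-\epsilon(E)$ for all $E$. The foliation is \textbf{non-dicritical} if every divisor whose centre is a closed point is invariant. A curve $C$ is \textbf{tangent} to $\F$ if every divisor with centre $C$ is invariant.

Non-zero numbers $\lambda_1,\dots,\lambda_k$ are \textbf{non-resonant} if $\sum n_i\lambda_i\ne0$ whenever the $n_i$ are non-negative integers, not all zero. We use the following facts.

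\begin{enumerate}
\item[(F1)] Every foliated pair $(\F,\Delta)$ on a quasi-projective threefold has a foliated log resolution $g\colon Y\to X$. Here $Y$ is smooth, $\F_Y$ has simple singularities, and at each point the union of $\Exc g$, of $g_*^{-1}\Delta$ and of the formal invariant divisors has normal crossings \cite{Can04}, \cite[\S 3.1]{CS21}.

\item[(F2)] At a smooth point or a simple singularity of $\F_Y$, there are formal coordinates such that the formal invariant prime divisors are $\{x_1=0\},\dots,\{x_r=0\}$, with $1\le r\le 3$, and the conormal sheaf is generated by $x_1\cdots x_r\cdot\eta$, where
\[
\eta=\sum_{i=1}^r a_i\frac{dx_i}{x_i},\qquad a_i\in\CC[[x_1,x_2,x_3]].
\]
The numbers $a_i(0)$ are not all zero, and the non-zero ones are non-resonant \cite{Can04}, \cite[\S 2.4]{CS21}.

\item[(F3)] If $(\F,\Delta)$ is F-dlt and $X$ is $\Q$-factorial and projective, then $X$ is klt, $\F$ is non-dicritical and $(\F,\Delta)$ is log canonical. At the generic point of each lc centre, $X$ is smooth and $\F$ has simple singularities. The lc centres which are not tangent to $\F$ are strata of $\lfloor\Delta\rfloor$ \cite[Remark 3.7, Lemma 3.8, Remark 3.10 and Theorem 11.3]{CS21}.
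\end{enumerate}

By (F3), a curve $C$ which is tangent to an F-dlt foliated pair satisfies the following condition:
\begin{enumerate}
\item[(S)] at the generic point of $C$, either $\F$ is terminal, or $X$ is smooth and $\F$ has simple singularities.
\end{enumerate}

\subsection{Flopping contractions}\label{s_flopping}

We use the terminology of \cite{CMS26,CL26}.

\begin{defn}
A \textbf{$(K_\F+\Delta)$-flopping contraction} is a small birational morphism $f\colon X\to Z$ of normal projective threefolds such that $K_\F+\Delta\equiv_f0$. If $-D$ is $f$-ample, a \textbf{$D$-flop} is a small projective birational morphism $X^+\to Z$ such that $X^+$ is normal and the strict transform of $D$ is $\Q$-Cartier and ample over $Z$.
\end{defn}

The $D$-flop exists if and only if $\bigoplus_{m\ge0}f_*\cO_X(mD)$ is a finitely generated $\cO_Z$-algebra \cite[Lemma 6.2]{KM98}.

Let $C$ be a reduced projective curve, with normalisation $C^\nu$ and seminormalisation $C^{\rm sn}$. Consider the graph which has a vertex for each irreducible component, a vertex for each singular point, and an edge for each analytic branch at a singular point. We say that $C$ \textbf{contains a loop} if this graph has a cycle. The kernel of $\Pic C^{\rm sn}\to\Pic C^\nu$ is a torus, whose dimension is the first Betti number of the graph.

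The next lemma is \cite[Proposition 3.4]{CL26} when $\Delta=0$, and we repeat the argument given there.

\begin{lemma}\label{l_tangent}
Let $(\F,\Delta)$ be an F-dlt pair of co-rank one on a $\Q$-factorial projective threefold $X$, with $\lfloor\Delta\rfloor=0$, and let $f$ be a $(K_\F+\Delta)$-flopping contraction.

Then every curve $C$ contracted by $f$ is tangent to $\F$.
\end{lemma}

\begin{proof}
Suppose that $C$ is not tangent. By (F3), it is not an lc centre. The ordinary and foliated discrepancies of the divisors with centre $C$ agree \cite[Lemma 3.11]{Spi20}. Let $D$ be an $f$-anti-ample Cartier divisor. Its relative base ideal has zero set $\Exc f$. The log canonical threshold $c$ of this ideal with respect to $(X,\Delta)$, at the generic point of $C$, is therefore positive and is computed by a divisor with centre $C$. Averaging general members of the relative linear system, we find $0\le G\sim_{\Q,f}cD$ such that $C$ is an lc centre of $(\F,\Delta+G)$. Foliated sub-adjunction \cite[Theorem 4.5]{Spi20} gives $(K_\F+\Delta+G)\cdot C\ge0$, which contradicts $D\cdot C<0$.
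\end{proof}

\subsection{Results from the classical MMP}

Let $f\colon X\to Z$ be a projective birational morphism of normal quasi-projective varieties, with $X$ klt. For $m$ sufficiently divisible, let $\mathfrak a_m\subset\cO_X$ be the base ideal of $-mK_X$ over $Z$. Recall that $X$ is \textbf{of Fano type over $Z$} if there is a klt pair $(X,\Gamma)$ such that $-(K_X+\Gamma)$ is $f$-ample.

\begin{lemma}\label{l_fano}
The following are equivalent:
\begin{enumerate}
\item $X$ is of Fano type over $Z$;
\item there is a klt pair $(X,\Gamma)$ such that $-(K_X+\Gamma)$ is $f$-nef;
\item there is a klt pair $(X,\Gamma)$ such that $K_X+\Gamma\sim_{\Q,f}0$;
\item $(X,\mathfrak a_m^{1/m})$ is klt for $m$ sufficiently divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by the base point free theorem. Adding a small effective $f$-anti-ample divisor to $\Gamma$ shows that (3) implies (1). If (3) holds, then $\cO_X(-m\Gamma)\subset\mathfrak a_m$, which gives (4). If (4) holds, then Bertini's theorem gives (3), with $m\Gamma$ a general member of $|-mK_X+f^*A|$ and $A$ sufficiently ample.
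\end{proof}

The ideals $\mathfrak a_m$ commute with flat base change, and log resolutions are preserved by regular base change. Thus (4) can be checked over \'etale neighbourhoods, or over the complete local rings, of the closed points of $Z$. It is also unchanged if we replace $X$ by a small projective modification $X_1\to X$.

\subsection{Line bundles near a contracted curve}

The following criterion goes back to Zariski.

\begin{lemma}\label{l_zariski}
Let $\phi\colon V\to W$ be a proper morphism of varieties or of complex spaces, and let $T\ge0$ be a $\Q$-Cartier divisor whose restriction to $\Supp T$ is $\phi$-ample.

Then $T$ is $\phi$-semi-ample, locally on $W$.
\end{lemma}

\begin{proof}
We may assume that $T$ is Cartier. For $k\gg0$, the maps
\[
R^1\phi_*\cO_V((k-1)T)\to R^1\phi_*\cO_V(kT)
\]
are surjective, so on a given stalk they are eventually bijective. Then $\phi_*\cO_V(kT)\to\phi_*\cO_T(kT)$ is surjective, and $kT$ has no relative base points.
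\end{proof}

\begin{lemma}\label{l_partial}
Let $f\colon X\to Z$ be a projective birational morphism of normal varieties whose exceptional locus is a curve $\bigcup C_a$ lying over one point $z$.

Then, after replacing $Z$ by an \'etale neighbourhood of $z$, there are Cartier divisors $H_a\ge 0$ with $H_a\cdot C_b=\delta_{ab}$, and any union of the curves $C_a$ is the exceptional locus of a projective contraction of $X$ over $Z$.
\end{lemma}

\begin{proof}
A general very ample divisor $H$ meets $\bigcup C_a$ transversally at smooth points of this curve, and is finite over $Z$. Over a suitable \'etale neighbourhood, each connected component of $H$ contains exactly one of these points. This gives the $H_a$. By Lemma \ref{l_zariski}, any sum of them is semi-ample over $Z$.
\end{proof}

\begin{lemma}\label{l_dubois}
Let $h\colon X\to Z$ be a small projective birational morphism of normal quasi-projective threefolds, and let $C$ be its reduced fibre over a point $z$. Suppose that $(X,\Theta)$ is log canonical and $K_X+\Theta\equiv_h0$.

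Then $K_X+\Theta\sim_{\Q,h}0$. Moreover, a line bundle on $X$ which is trivial on $C^{\rm sn}$ is trivial over a neighbourhood of $z$.
\end{lemma}

\begin{proof}
The first assertion is abundance for relatively numerically trivial log canonical pairs \cite[Theorem 4.9]{FG14}, \cite{HX16}. It follows that $(Z,h_*\Theta)$ is log canonical, so $X$ and $Z$ have Du Bois singularities \cite{KK10}. Near $z$ there is an exact triangle \cite{DB81}
\[
\underline\Omega^0_Z\to Rh_*\underline\Omega^0_X\oplus\underline\Omega^0_{z}\to Rh_*\underline\Omega^0_C\xrightarrow{+1},
\]
and $\underline\Omega^0_C=\cO_{C^{\rm sn}}$. Hence $(R^1h_*\cO_X)_z\to H^1(C^{\rm sn},\cO)$ is an isomorphism. Since $C^{\rm sn}\to C$ is a homeomorphism, the exponential sequences show that the Picard group of the analytic germ $(X,C)$ injects into $\Pic C^{\rm sn}$. By GAGA, a line bundle which is trivial on this germ is trivial over a Zariski neighbourhood of $z$.
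\end{proof}

\section{The divisor of separatrices}\label{s_sep}

In this section, $Z$ is a normal quasi-projective threefold with a co-rank one foliation, and $z\in Z$ is a closed point such that
\begin{enumerate}
\item[(T)] every prime divisor over $Z$ with centre $z$ is invariant.
\end{enumerate}
A \textbf{model} is a normal variety $V$ with a projective birational morphism to $Z$. We write $V_z$ for its reduced fibre over $z$ and we set
\[
\widehat V=V\times_Z\Spec\widehat\cO_{Z,z}.
\]
The closed points of $\widehat V$ are those of $V_z$, and there $V$ and $\widehat V$ have the same complete local rings. Nefness and numerical equivalence on $\widehat V$ refer to the curves in $V_z$. We use the same letter for a divisor on $V$ and its pull-back to $\widehat V$. Differential forms on $\widehat V$ are sections of the pull-back of $\Omega^1_V$, to which $d$ extends by continuity.

Resolution of singularities and the negativity lemma hold for these excellent schemes (e.g. see \cite{Tem08,LM22}). We use the latter in the following form. Let $g\colon V'\to V$ be a morphism of models and let $P$ be a $\Q$-Cartier divisor on $\widehat V'$ such that $-P$ is $g$-nef and $g_*P\ge0$. Then $P\ge0$, and each fibre of $g$ over a closed point is either contained in $\Supp P$ or disjoint from it.

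\subsection{Construction}

\begin{lemma}\label{l_sep}
For each model $V$, there is a unique reduced divisor $S_V$ on $\widehat V$ whose pull-back to $\Spec\widehat\cO_{V,q}$ is the sum of all the invariant prime divisors, for every closed point $q\in V_z$. If $g\colon V'\to V$ is a morphism of models, then $g_*S_{V'}=S_V$.
\end{lemma}

\begin{proof}
Let $g\colon Y\to V$ be a foliated log resolution such that $Y_z$ is a divisor. By (T), $Y_z$ is invariant. By \cite[\S IV]{CC92} and \cite[Lemma 3.5]{CS21}, a formal invariant divisor at a point of $Y_z$ extends to an invariant divisor on the formal completion of $Y$ along $Y_z$. By the Grothendieck existence theorem, it extends to $\widehat Y$. An invariant prime divisor on $\widehat Y$ which is not contained in $Y_z$ meets $Y_z$ along a singular curve of $\F_Y$, and by (F2) such a curve lies on at most two invariant divisors. So there are finitely many invariant prime divisors on $\widehat Y$, and their sum $S_Y$ has the required property.

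The strict transform of an invariant prime divisor of $\Spec\widehat\cO_{V,q}$ passes through a closed point of $g^{-1}(q)$, where its branches are invariant. It is therefore contained in the pull-back of $S_Y$, and we may take $S_V=g_*S_Y$. Uniqueness is clear, and it implies the last assertion.
\end{proof}

We set
\[
L_V=N_{\F_V}-S_V .
\]
These divisors are local in the following sense. Suppose that $V\to Z$ factors through a model $Z'$, and that $z'\in Z'$ is a closed point over $z$. Then $(Z',z')$ satisfies (T), and by uniqueness the divisors $S_V$ and $L_V$ attached to $(Z',z')$ are the pull-backs of those attached to $(Z,z)$.

A foliated log resolution $Y$ of a foliated pair on a model is \textbf{good} if $Y_z$ is a divisor and $S_Y$ has simple normal crossings. Good resolutions exist: if $Y_z$ is a divisor, it suffices to blow up the zero-dimensional strata of the singular locus of $\F_Y$ and then the strict transforms of its curves.

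\begin{lemma}\label{l_nef}
Let $Y$ be a good resolution and let $\gamma\subset Y_z$ be an irreducible curve.

Then $\cO(L_Y)|_\gamma$ has a non-zero section. In particular, $L_Y$ is nef.
\end{lemma}

\begin{proof}
By (F2), $\cO(-L_Y)$ is a subsheaf of $\Omega^1(\log S_Y)$, formally generated by the form $\eta$. The residue along a component $S_i$ of $S_Y$ thus defines a section of $\cO(L_Y)|_{S_i}$. Every component through a general point $y\in\gamma$ contains $\gamma$, and by (F2) the section on at least one of them does not vanish at $y$.
\end{proof}

\subsection{Comparison with a singular model}

The first two parts of the next lemma are variants of \cite[Lemma 3.16 and Corollary 3.20]{CS21}.

\begin{lemma}\label{l_compare}
Let $X$ be a klt model such that $X_z$ is a curve, and let $(\F,\Delta)$ be a log canonical pair on $X$. Assume that $K_\F$, $\Delta$ and $S_X$ are $\Q$-Cartier, and let $g\colon Y\to X$ be a good resolution.

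Then the following hold:
\begin{enumerate}
\item $(\widehat X,\Delta+S_X)$ is log canonical.
\item If a component $C$ of $X_z$ satisfies {\rm (S)}, then $L_X|_{C^\nu}$ is $\Q$-linearly equivalent to an effective divisor.
\item If all the components of $X_z$ satisfy {\rm (S)} and $L_X\equiv0$, then $L_Y=g^*L_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $P=g^*L_X-L_Y$ is $g$-exceptional, and $-P$ is $g$-nef by Lemma \ref{l_nef}. Hence $P\ge0$. Write $K_{\F_Y}+\Delta_Y=g^*(K_\F+\Delta)$. Since $K_{\F_Y}=K_Y+S_Y+L_Y$, we have
\[
g^*(K_X+\Delta+S_X)=K_Y+S_Y+\Delta_Y-P .
\]
As $\mult_E\Delta_Y\le\epsilon(E)$ for all $E$, the coefficients of $S_Y+\Delta_Y-P$ are at most one. Its support has normal crossings, and (1) follows.

Now assume that $C$ satisfies (S). We claim that $C\not\subset g(\Supp P)$. Let $E$ be a component of $Y_z$ which dominates $C$. By the negativity lemma, it suffices to show that $\mult_EP=0$.

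At a general point of $C$, the klt threefold $X$ has a quotient singularity \cite[\S 9]{GKKP11}. So there is a finite map of analytic germs $\sigma\colon(U,0)\to X$ which is \'etale in codimension one, where $U$ is smooth and $0$ is a general point of the curve $C_U=\sigma^{-1}(C)$. We take $\sigma$ to be an isomorphism if $X$ is generically smooth along $C$.

Suppose that $\F$ is terminal at the generic point of $C$. Under $\sigma$, the numbers $a(\,\cdot\,,\F)+\epsilon(\,\cdot\,)$ are multiplied by ramification indices, so $\sigma^{-1}\F$ is terminal at the generic point of $C_U$. It is then smooth at $0$, because the blow up of a curve of singularities has discrepancy at most zero. Thus, in both cases of (S), the description (F2) applies to $\sigma^{-1}\F$ at $0$.

The curve $C_U$ lies on each of the divisors $\{x_i=0\}$, $1\le i\le r$. This is clear if $r\ge 2$, as $0$ is general. If $r=1$ and $x_1$ were not constant on $C_U$, then $E$ would not be invariant, contrary to (T).

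The form $\eta$ generates $\sigma^*\cO(-L_X)$ in codimension one. Let $E_U$ be a divisor over $U$ which lies above $E$, with ramification index $e$. Since $E$ is invariant, a generator of $\cO(-L_Y)$ along $E$ pulls back to a logarithmic form with non-zero residue along $E_U$. Hence $e\cdot\mult_EP$ is the order of vanishing of $\eta$ along $E_U$ as a logarithmic form. The residue of $\eta$ along $E_U$ is $\sum a_i\ord_{E_U}(x_i)$. All the orders are positive, so by non-resonance this function does not vanish at $0\in C_U$. This proves the claim.

Let $\gamma\subset Y_z$ be a curve which dominates $C$. By the claim, $\gamma\not\subset\Supp P$. By Lemma \ref{l_nef}, the restriction of $g^*L_X=L_Y+P$ to $\gamma^\nu$ is $\Q$-linearly equivalent to an effective divisor. Pushing forward to $C^\nu$ gives (2).

Finally, under the assumptions of (3), suppose that $P\ne0$. Then $\Supp P$ contains the fibre over some closed point $q\in X_z$. Choose $C$ through $q$ and $\gamma$ as above. Then $\gamma$ meets $\Supp P$ and is not contained in it, so $L_Y\cdot\gamma=-P\cdot\gamma<0$. This contradicts Lemma \ref{l_nef}.
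\end{proof}

\subsection{Residues}

\begin{lemma}\label{l_residue}
Let $Y$ be a smooth model such that $\F_Y$ has simple singularities and $S_Y$ has simple normal crossings. Assume that $L_Y$ is torsion. Let $\tau\colon\widetilde Y\to\widehat Y$ be the associated cyclic \'etale cover, and let $S_i$ be the components of $\tau^*S_Y$.

Then there are numbers $\lambda_i\in\CC$ such that
\begin{enumerate}
\item for each closed point $y\in\widetilde Y$, the $\lambda_i$ with $y\in S_i$ are not all zero, and the non-zero ones are non-resonant;
\item $\sum\lambda_iS_i\equiv0$.
\end{enumerate}
In particular, $\lambda_i\ne0$ if $S_i$ lies over $z$.
\end{lemma}

\begin{proof}
A trivialisation of $\tau^*\cO(-L_Y)$ is a $1$-form $\omega$ on $\widetilde Y$ with logarithmic poles along $\sum S_i$. Its residue along $S_i$ is a regular function $r_i$ on $S_i$. Since $S_i$ is integral and proper over a complete local ring, its closed fibre is connected. Thus $r_i$ takes the same value $\lambda_i$ at all the closed points of $S_i$. At each closed point, $\omega$ is a unit times the form $\eta$ of (F2), which gives (1). The last assertion is (1) at a general point of $S_i$.

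To prove (2), let $\gamma\subset\widetilde Y$ be a curve over $z$. Cover $\widetilde Y$ by affine open sets $U_\alpha$ on which $S_i$ has an equation $s_{i\alpha}$, and extend $r_i$ to functions $r_{i\alpha}$ on $U_\alpha$. The forms $\omega-\sum_ir_{i\alpha}\,d\log s_{i\alpha}$ are regular. So the sum over $i$ of the cocycles of regular forms
\[
c_i=\big(r_{i\alpha}\,d\log s_{i\alpha}-r_{i\beta}\,d\log s_{i\beta}\big)_{\alpha,\beta}
\]
is a coboundary. It suffices to show that $c_i$ pulls back to $\lambda_i\,S_i\cdot\gamma$ in $H^1(\gamma^\nu,\Omega^1)\cong\CC$.

If $\gamma\not\subset S_i$, the class of the pull-back is the sum of the residues of the forms $r_{i\alpha}\,d\log s_{i\alpha}$ on $\gamma^\nu$, which is $\lambda_i\,S_i\cdot\gamma$. If $\gamma\subset S_i$, write
\[
c_i=\Big(r_{i\alpha}\,d\log\frac{s_{i\alpha}}{s_{i\beta}}+\frac{r_{i\alpha}-r_{i\beta}}{s_{i\beta}}\,ds_{i\beta}\Big)_{\alpha,\beta}.
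\]
The coefficient of $ds_{i\beta}$ is regular, and on $\gamma^\nu$ we have $ds_{i\beta}=0$ and $r_{i\alpha}=\lambda_i$. So $c_i$ pulls back to $\lambda_i$ times the Chern class of $\cO(S_i)|_{\gamma^\nu}$, as required.
\end{proof}

\section{Constructing the flop}

In this section we prove Theorem \ref{T_main} and Corollary \ref{C_flops}.

\subsection{Set up}\label{s_setup}

Let $f\colon X\to Z$ be a small projective birational morphism of normal quasi-projective threefolds, with $X$ klt. Let $(\F,\Delta)$ be a log canonical pair of co-rank one on $X$, such that $K_\F$ and $\Delta$ are $\Q$-Cartier and $K_\F+\Delta\equiv_f0$. We fix $z\in f(\Exc f)$ and assume that $z$ satisfies (T) and that every component of $X_z$ satisfies (S).

These assumptions are preserved if we replace $Z$ by an \'etale neighbourhood of $z$. By (F3), they hold in the setting of Theorem \ref{T_main}. Indeed, (T) follows from non-dicriticality and the tangency of the exceptional curves.

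\subsection{The torsion case}

\begin{proposition}\label{p_torsion}
In the set up of Section \ref{s_setup}, assume that $L_X\sim_\Q0$ on $\widehat X$.

Then $X$ is of Fano type over a neighbourhood of $z$.
\end{proposition}

\begin{proof}
The divisor $S_X$ is $\Q$-Cartier, since $N_\F$ and $L_X$ are. Let $\Theta=\Delta+S_X$ and let $g\colon Y\to X$ be a good resolution. By Lemma \ref{l_compare}, $(\widehat X,\Theta)$ is log canonical and $L_Y$ is torsion. Also $K_X+\Theta\equiv0$. Let $\tau$, $S_i$ and $\lambda_i$ be as in Lemma \ref{l_residue}.

\medskip

\emph{Step 1: a nef divisor which contains every divisor over $z$.}
Let $\mathcal W$ be the vector space of numerically trivial $\Q$-divisors supported on $\bigcup S_i$. It is defined by linear equations with integer coefficients, so $\sum\lambda_iS_i\in\mathcal W\otimes\CC$. Choose a finite set $\{\Lambda_k\}$ of integral divisors which spans $\mathcal W$, contains $0$, and is stable under multiplication by $-1$ and under the Galois group of $\tau$. The fractional ideal $\sum_k\cO_{\widetilde Y}(\Lambda_k)$ is Galois invariant, so it is the pull-back of a fractional ideal $\mathfrak c\supset\cO_{\widehat Y}$, which is trivial away from $S_Y$.

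Choose $n>0$ such that $n\Theta$ is Cartier, and let $\mathfrak c_0\subset\cO_{\widehat X}(n\Theta)$ be the subsheaf generated by the global sections. It contains $\cO_{\widehat X}$ and equals $\cO_{\widehat X}(n\Theta)$ away from $X_z$. Let $p\colon W\to\widehat X$ be a projective log resolution of $\Theta$ which factors through $\widehat Y$ and on which
\[
\mathfrak c\cdot\cO_W=\cO_W(\Psi),\qquad \mathfrak c_0\cdot\cO_W=\cO_W(\Psi_0)
\]
for divisors $\Psi,\Psi_0\ge0$. The divisor $\Psi_0$ is globally generated. The divisor $\Psi$ is nef, because the pull-back of $\cO_W(\Psi)$ to $\widetilde W=W\times_{\widehat Y}\widetilde Y$ is a quotient of a direct sum of numerically trivial line bundles.

We claim that $\mult_E\Psi>0$ for every prime divisor $E\subset W$ over $z$. Let $\widetilde E\subset\widetilde W$ lie above $E$. Then $\mult_E\Psi=\max_k\ord_{\widetilde E}\Lambda_k$. If this number is zero, then $\ord_{\widetilde E}$ vanishes on $\mathcal W$, and therefore
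\[
\sum\lambda_i\ord_{\widetilde E}(S_i)=0 .
\]
The $S_i$ with positive order are those which contain the centre of $\widetilde E$, and they have a closed point in common. Since $Y_z$ is a divisor, one of them lies over $z$ and so has $\lambda_i\ne0$. This contradicts Lemma \ref{l_residue}(1), and proves the claim.

\medskip

\emph{Step 2: decreasing the boundary.}
Write $K_W+\Theta_W=p^*(K_X+\Theta)$, and let $E$ be a component of $\Theta_W$ with coefficient one. If $E$ lies over $z$, then $E\subset\Supp\Psi$ by Step 1. If not, then $E\subset\Supp\Psi_0$, because $X$ is klt and so the centre of $E$ lies in $\Supp\Theta$. Moreover, $p_*\Psi$ and $p_*\Psi_0$ are supported on $\Theta$. For a small rational number $\delta>0$, the divisor $\Theta_W-\delta(\Psi+\Psi_0)$ thus has coefficients less than one and effective push-forward.

Let $G\ge0$ be a divisor on $W$ such that $-G$ is ample. It exists because $W$ is projective and birational over an affine scheme. For a rational number $0<\delta'\ll\delta$, set
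\[
B=\Theta_W-\delta(\Psi+\Psi_0)+\delta'G .
\]
Then all the discrepancies of $(W,B)$ are greater than $-1$, we have $p_*B\ge0$, and
\[
-(K_W+B)\equiv\delta(\Psi+\Psi_0)-\delta'G
\]
is ample. For $m$ sufficiently divisible, $-m(K_W+B)$ is globally generated, and its sections push forward to sections of $-mK_X$ on $\widehat X$. Hence
\[
\mathfrak a_m\cdot\cO_W\supset\cO_W\big(-m(K_W+B-p^*K_X)\big).
\]
So the discrepancies of $(\widehat X,\mathfrak a_m^{1/m})$ are at least those of $(W,B)$, and we conclude by Lemma \ref{l_fano}.
\end{proof}

\subsection{Approximating the separatrices}

To reduce to the torsion case, we replace $S_X$ by an algebraic divisor. As in \cite[\S\S 4--5]{CS21}, we use Elkik's theorem \cite[Th\'eor\`eme 3]{Elk73}: if $A$ is a henselian noetherian local ring, then a finite $\widehat A$-module which is locally free on the punctured spectrum is the completion of a finite $A$-module.

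\begin{lemma}\label{l_approx}
In the set up of Section \ref{s_setup}, after replacing $Z$ by an affine \'etale neighbourhood of $z$, there are a small projective morphism $X_1\to X$ and a log canonical pair $(X_1,\Theta)$ with the following property. Let $(\F_1,\Delta_1)$ be the transform of $(\F,\Delta)$ and let
\[
L=(K_{\F_1}+\Delta_1)-(K_{X_1}+\Theta).
\]

Then $L$ is ample over $X$, and $L\sim_\Q L_{X_1}$ on $\widehat X_1$.
\end{lemma}

\begin{proof}
The punctured spectrum of $\widehat\cO_{Z,z}$ is a two-dimensional scheme with klt singularities, so it is $\Q$-factorial. Thus $m\,f_*S_X$ is Cartier there for some $m>0$. By Elkik's theorem, the corresponding module comes from the henselisation of $\cO_{Z,z}$, where it is again reflexive of rank one by faithful flatness. Since $f$ is small, after passing to an affine \'etale neighbourhood we find a Weil divisor $M$ on $X$ such that $M\sim mS_X$ on $\widehat X$.

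Since $X$ is klt, there is a small projective morphism $X_1\to X$ such that the transform $M_1$ of $M$ is $\Q$-Cartier and $-M_1$ is ample over $X$ \cite{BCHM10}. Then $M_1\sim mS_{X_1}$ on $\widehat X_1$. Replacing $m$ by a multiple, we may assume that $M_1$ is Cartier.

Let $\mathfrak b$ be the base ideal of $|M_1|$. By flat base change, $\mathfrak b\cdot\cO_{\widehat X_1}$ contains $\cO_{\widehat X_1}(-mS_{X_1})$. By Lemma \ref{l_compare}(1), $(\widehat X_1,\Delta_1,\mathfrak b^{1/m})$ is log canonical. After shrinking $Z$, so is $(X_1,\Delta_1,\mathfrak b^{1/m})$. By Bertini's theorem, we may take $\Theta=\Delta_1+\frac1mM'$ for a general $M'\in|M_1|$.
\end{proof}

\subsection{Existence of the flop}

\begin{proof}[Proof of Theorem \ref{T_main}]
Assume (1). The base point free theorem gives $K_\F+\Delta\sim_{\Q,f}0$, so (2) holds. By Lemma \ref{l_fano}(3), $Z$ has a klt boundary, so (3) holds. All the algebras $\bigoplus_m f_*\cO_X(mD)$ are finitely generated \cite{BCHM10}, so all the $D$-flops exist.

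If (3) holds, then $R^1f_*\cO_X=0$, because $X$ also has rational singularities. Since the fibres have dimension at most one, $H^1(\Exc f,\cO)=0$, and (4) follows.

Next, we show that each of (2) and (4) implies the following:
\begin{enumerate}
\item[$(\star)$] if $C$ is a union of curves contracted by $f$ and $K_\F+\Delta$ is torsion on $C^\nu$, then it is torsion on $C^{\rm sn}$.
\end{enumerate}
Let $\mathbb T$ be the kernel of $\Pic C^{\rm sn}\to\Pic C^\nu$. Under (4), $\mathbb T$ is trivial. Under (2), a multiple of $K_\F+\Delta-f^*H$ lies in the kernel of $\Pic^0X\to\Pic C^\nu$. This kernel is proper, since $X$ is normal and projective, so its image in the torus $\mathbb T$ is finite. This proves $(\star)$.

It remains to show that $(\star)$ implies (1). By Lemma \ref{l_fano}, we may work over an \'etale neighbourhood of a point $z\in f(\Exc f)$, over which $\Exc f=X_z$. Let $X_1$, $\Theta$ and $L$ be as in Lemma \ref{l_approx}. It suffices to prove that $X_1$ is of Fano type over $Z$.

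The divisor $L$ is positive on the curves contracted by $X_1\to X$. The other components of $(X_1)_z$ satisfy (S), so $L$ is nef over $Z$ by Lemma \ref{l_compare}(2). By Lemma \ref{l_partial}, we may assume that there is a projective contraction $h\colon X_1\to Z'$ over $Z$ whose exceptional locus is the union of the components on which $L$ has degree zero. Since
\[
-(K_{X_1}+\Theta)\equiv_Z L ,
\]
Lemma \ref{l_dubois} gives $K_{X_1}+\Theta\sim_{\Q,h}0$. Hence $L\sim_{\Q,h}K_{\F_1}+\Delta_1$.

Let $C$ be the reduced fibre of $h$ over a point $z'\in h(\Exc h)$. Its components satisfy (S), and it maps birationally onto its image in $X$. By Lemma \ref{l_compare}(2), $L$ is torsion on $C^\nu$. By $(\star)$, applied to the image of $C$ in $X$, it is torsion on $C^{\rm sn}$. By Lemma \ref{l_dubois}, it is torsion over a neighbourhood of $z'$. By the locality noted after Lemma \ref{l_sep}, Proposition \ref{p_torsion} applies to $h$ at $z'$.

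It follows that $X_1$ is of Fano type over $Z'$, so there is a klt pair $(X_1,\Gamma)$ with $K_{X_1}+\Gamma\equiv_h0$. For a small rational number $t>0$, the pair $(X_1,(1-t)\Theta+t\Gamma)$ is klt. Its anti-log canonical divisor has degree zero on the curves contracted by $h$, and positive degree on the remaining components of $(X_1)_z$. By Lemma \ref{l_fano}, $X_1$ is of Fano type over $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_flops}]
The exceptional curves are tangent by Lemma \ref{l_tangent}. The space $N^1(X)_\Q$ is spanned by $f^*N^1(Z)_\Q$ and an ample class, so the $f$-trivial class $K_\F+\Delta$ lies in $f^*N^1(Z)_\Q$. Thus condition (2) of Theorem \ref{T_main} holds.
\end{proof}

\section{Necessity of the criterion}

In this section we prove Theorem \ref{T_converse}. The point is that the existence of two particular flops forces the flopped variety to be klt.

\begin{proof}[Proof of Theorem \ref{T_converse}]
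Assume that all the $D$-flops exist. By Theorem \ref{T_main}, it suffices to show that $X$ is of Fano type over $Z$. This holds if $-K_X$ is $f$-nef, so we may assume that $K_X$ is $f$-ample. Let $X_1^+$ and $X_2^+$ be the flops of integral multiples of
\[
D_1=-K_X\qquad\text{and}\qquad D_2=-K_X+K_\F+\Delta .
\]

We first show that $X_1^+\cong X_2^+$. On a common resolution, with morphisms $p$ to $X$ and $q_i$ to $X_i^+$, write $p^*D_i=q_i^*D_i^++E_i$, where $D_i^+$ is the transform of $D_i$ and $E_i$ is exceptional. Then
\[
E_2-E_1\equiv_Zq_1^*D_1^+-q_2^*D_2^+ .
\]
The negativity lemma, applied over $X_1^+$ and over $X_2^+$, gives $E_1=E_2$. So $q_1$ and $q_2$ contract the same curves, and the two flops agree. We denote this variety by $X^+$, and the transformed foliated pair by $(\F^+,\Delta^+)$. Both $K_{X^+}$ and $K_{\F^+}+\Delta^+$ are $\Q$-Cartier. By the negativity lemma, $(\F^+,\Delta^+)$ has the same discrepancies as $(\F,\Delta)$, so it is log canonical.

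We claim that $X^+$ is klt. Otherwise, it has a non-klt point over some $z\in f(\Exc f)$. Let $q\colon Y\to X^+$ be a good resolution of $(\F^+,\Delta^+)$ with respect to $z$, and write
\[
K_Y+B_Y=q^*K_{X^+},\qquad K_{\F_Y}+\Delta_Y=q^*(K_{\F^+}+\Delta^+).
\]
There is a prime divisor $E\subset Y_z$ with $\mult_EB_Y\ge1$. On $\widehat Y$, let $Q=S_Y+\Delta_Y-B_Y$, so that
\[
L_Y=q^*(K_{\F^+}+\Delta^+-K_{X^+})-Q .
\]
By Lemma \ref{l_nef}, $-Q$ is $q$-nef, and $q_*Q=S_{X^+}+\Delta^+\ge0$. Hence $Q\ge0$. Since the coefficients of $S_Y+\Delta_Y$ are at most one, $E$ is not a component of $Q$. By the negativity lemma, there is then a closed point $x\in q(E)$ such that $q^{-1}(x)$ is disjoint from $\Supp Q$.

We now take $(X^+,x)$ as the base in Section \ref{s_sep}. Over $\widehat\cO_{X^+,x}$ we have $Q=0$. Thus $L_Y$ is torsion there, and $S_Y$ is $q$-exceptional. Lemma \ref{l_residue} gives a non-zero, numerically trivial combination of exceptional divisors on $\widetilde Y$. This contradicts the negativity lemma for the Stein factorisation of $\widetilde Y\to\Spec\widehat\cO_{X^+,x}$, and the claim follows.

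Since $-K_{X^+}$ is ample over $Z$, there is a klt pair $(X^+,\Gamma^+)$ with $K_{X^+}+\Gamma^+\sim_{\Q,Z}0$. Its transform on $X$ is crepant to it, so $X$ is of Fano type over $Z$ by Lemma \ref{l_fano}.
\end{proof}

\section{Flopping contractions without a flop}

In this section we prove Theorems \ref{T_example} and \ref{T_canonical}. As in \cite[Exercise 96]{Kol08} and \cite{CL26}, finite generation fails because of a line bundle of degree zero which is not torsion. Projective bundles over Hilbert modular surfaces are used in \cite{CMS26} to construct examples of rank one.

\subsection{A Hilbert modular cusp}\label{s_cusp}

Let $G$ be the principal congruence subgroup of level $\sqrt5$ of the Hilbert modular group of $\Q(\sqrt5)$. It acts freely on the product $\mathbb H^2$ of two upper half planes, with coordinates $z_1,z_2$. Let $\overline\Sigma$ be the Baily--Borel compactification of $\mathbb H^2/G$ and let $\pi\colon\Sigma\to\overline\Sigma$ be its minimal resolution, with exceptional divisor $B$. We use the following description \cite{Hir73,Hir77}.

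Each connected component of $B$ consists of two smooth rational curves of self-intersection $-3$ which meet transversally at two points. We have $K_\Sigma+B=\pi^*K_{\overline\Sigma}$, and $K_{\overline\Sigma}$ is ample. A neighbourhood of a connected component of $B$ is the quotient, by an infinite cyclic group of units, of an open subset of a toric surface whose boundary is an infinite chain. In the toric coordinates $u,v$ at a node,
\[
2\pi i\,dz_1=\mu\frac{du}u+\mu'\frac{dv}v,\qquad\mu,\mu'>0 .
\]
Let $\mathcal G$ be the foliation defined by $dz_1$ and let $W=B-N_{\mathcal G}$, so that $\cO(W)\subset\Omega^1_\Sigma(\log B)$ is locally generated by $dz_1$. Going around a cycle multiplies $dz_1$ by a positive unit different from $1$. So $\cO(W)$ has degree zero on each component of $B$, but is not torsion on any of the cycles. Hence $\pi_*W$ is not $\Q$-Cartier at any cusp (cf. \cite[\S IV.2]{McQ08}).

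\begin{lemma}\label{l_surface}
Let $\pi\colon V\to\overline V$ be a resolution of a normal surface and let $H$ be a divisor on $V$ such that $-H$ is $\pi$-nef. Suppose that $\bigoplus_{n\ge0}\pi_*\cO_V(nH)$ is finitely generated.

Then $\pi_*H$ is $\Q$-Cartier.
\end{lemma}

\begin{proof}
By the negativity lemma, $\pi_*\cO_V(nH)=\cO_{\overline V}(n\pi_*H)$. By \cite[Lemma 6.2]{KM98}, $\pi_*H$ becomes $\Q$-Cartier on a small modification of $\overline V$. A small modification of a normal surface is an isomorphism.
\end{proof}

\subsection{An example with simple singularities}

\begin{proof}[Proof of Theorem \ref{T_example}]
\emph{Step 1: the surface.}
Fix one cusp. We replace $\overline\Sigma$ by a normal projective compactification of an \'etale neighbourhood of it, as in Lemma \ref{l_partial}. We then resolve the surface and the foliation away from this cusp \cite{Sei68}, and keep the same notation. Now $\pi$ contracts a single cycle $B=B_1+B_2$, the foliation $\mathcal G$ has simple singularities, and there is a divisor $M$ on $\Sigma$ with
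\[
M\cdot B_1=-1,\qquad M\cdot B_2=1 .
\]
Replacing $M$ by $M+W$ if necessary, we may assume that $\pi_*M$ is not $\Q$-Cartier.

Consider the $\CC^*$-bundle $U=\Spec_\Sigma\bigoplus_{k\in\mathbb Z}\cO(kM)$. Let $p\colon P\to\Sigma$ be the $\mathbb P^1$-bundle obtained from it by adding two sections $T_1$ and $T_2$, with normal bundles $M$ and $-M$ respectively. Let $\gamma_j\subset T_j$ be the curve over $B_j$, so that $T_j\cdot\gamma_j=-1$.

\medskip

\emph{Step 2: two toric modifications.}
The germ of $(\Sigma,B)$ along $B_j$ is toric, and a line bundle on it is determined by its degree. So over this germ $P$ is toric. Its fan has rays $a,b,c,e,-e$. Here $e$ corresponds to $T_j$, the ray $b$ corresponds to $p^{-1}(B_j)$, and $a,c$ correspond to the two germs of $p^{-1}(B_{3-j})$. The curve $\gamma_j$ corresponds to $\langle b,e\rangle$. Since $B_j^2=-3$ and $T_j\cdot\gamma_j=-1$, we have
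\[
a+c=3b+e .
\]
For $j=1,2$, we replace the cones $\langle a,b,e\rangle$ and $\langle b,c,e\rangle$ by the cones
\[
\langle a,b,c\rangle\qquad\text{and}\qquad\langle a,c,e\rangle ,
\]
which have the same union. This gives a normal compact complex space $X_0$, with a $\CC^*$-action and a morphism to $\overline\Sigma$, in which $\gamma_j$ is replaced by a curve $\gamma_j^+$. We keep the names of divisors under this small modification, and we set $T=T_1+T_2$ and $S=p^{-1}(B)$.

The cone $\langle a,c,e\rangle$ gives an isolated quotient singularity, which lies on $T_j\cap\gamma_j^+$. The cone $\langle a,b,c\rangle$ is unimodular, and gives a smooth fixed point $o_j\notin T$. Let $C_1,C_2\subset X_0$ be the strict transforms of the fibres of $p$ over the two nodes of $B$. They correspond to $\langle a,b\rangle$ and $\langle b,c\rangle$. Thus they are smooth rational curves, they are disjoint from $T$, and they meet exactly at $o_1$ and $o_2$.

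Since $e=a-3b+c$, we may normalise the action so that its weights on the tangent space are $(1,-3,1)$ at $o_1$ and $(-1,3,-1)$ at $o_2$. If a linearised line bundle has weight $w_j$ at $o_j$, then its degree on each of $C_1$ and $C_2$ is $w_1-w_2$. In particular,
\[
K_{X_0}\cdot C_i=2\qquad\text{and}\qquad S\cdot C_i=-2 .
\]

\medskip

\emph{Step 3: the contraction.}
On $X_0$, the surface $T_1$ is obtained from $\Sigma$ by contracting $B_1$. The divisor $T_1|_{T_1}$ pulls back to $M-\frac13B_1$, which has degree $\frac13$ on $B_2$. By symmetry, $T|_T$ is ample over $\overline\Sigma$. By Lemma \ref{l_zariski}, $T$ defines a contraction $f_0\colon X_0\to Z_0$, where $Z_0$ is normal and projective over $\overline\Sigma$, hence projective. It contracts exactly the curves in $S$ which are disjoint from $T$.

Each component $S'$ of $S$ meets $T$ in a curve, so $T^2\cdot S'>0$. Thus $f_0$ is small, and its exceptional curves are $\CC^*$-invariant. An invariant curve in $S$ is contained in $T$, is one of the curves $\gamma_j^+$, or is the strict transform of a fibre of $p$. The curves $\gamma_j^+$ meet $T$, and the transform of the fibre over a point of $B_j\setminus B_{3-j}$ meets $T_{3-j}$. Hence $\Exc f_0=C_1\cup C_2$. Since $K_{X_0}$ is $f_0$-ample, $X_0$ is projective.

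We resolve the two quotient singularities by projective toric morphisms, on both $X_0$ and $Z_0$. This gives $f\colon X\to Z$, with $X$ smooth and $\Exc f=C_1\cup C_2$. Every line bundle on $X$ can be linearised, so $C_1\equiv C_2$.

\medskip

\emph{Step 4: the foliation.}
Let $\F$ be the transform of $p^{-1}\mathcal G$ on $X$. It has simple singularities wherever $X$ is isomorphic to $P$. In the toric charts, it is defined by the logarithmic form associated to a linear function $\mu$ with $\mu(a),\mu(b),\mu(c)>0$ and $\mu(e)=0$. On a unimodular cone $\langle v_1,v_2,v_3\rangle$ of our fan, this form is $\sum\mu(v_i)\,dx_i/x_i$, and $\mu(v_i)>0$ unless $v_i=\pm e$. So $\F$ has simple singularities everywhere. At $o_j$, the foliation is generated by two torus-invariant vector fields. Thus $K_\F$ has weight zero at $o_1$ and $o_2$, so $K_\F\cdot C_i=0$ and $f$ is a flopping contraction.

\medskip

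\emph{Step 5: there is no flop.}
Let $D$ be a divisor with $D\cdot C_i<0$. Let $\overline V\subset\overline\Sigma$ be an affine neighbourhood of the cusp, let $V=\pi^{-1}(\overline V)$, and let $X^\circ$ be the part of $X_0\setminus T$ over $\overline V$. Then $X^\circ$ is the preimage in $X$ of an affine open subset of $Z$, and the complement of $U|_V$ in $X^\circ$ has codimension two. Since $\Pic V\to\Pic(U|_V)$ is surjective, we may assume that $D=p^*D_V$ on $U|_V$ for a divisor $D_V$ on $V$. Then
\[
\mathcal R:=\bigoplus_{m\ge0}H^0(X^\circ,mD)=\bigoplus_{m\ge0,\ k\in\mathbb Z}H^0(V,mD_V+kM).
\]

Let $d_j=D_V\cdot B_j$. The weight of $\cO(D)$ at $o_j$ depends only on the germ of $\cO(D_V)$ along $B_j$, so $D\cdot C_i$ is a linear function of $(d_1,d_2)$. It equals $0$ for $D_V=M$ and $-2=B^2$ for $D_V=B$. Therefore
\[
d_1+d_2=D\cdot C_i<0 .
\]
So we can choose integers $m>0$ and $k$ with $md_1<k$ and $k+1<-md_2$. Then both
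\[
H=mD_V+kM\qquad\text{and}\qquad H+M
\]
have negative degree on $B_1$ and on $B_2$.

If the $D$-flop exists, then the bigraded algebra $\mathcal R$ is finitely generated over $\CC$. So is its subalgebra along any rational ray, since this is the ring of invariants of a diagonalisable group. By Lemma \ref{l_surface}, both $\pi_*H$ and $\pi_*(H+M)$ are $\Q$-Cartier. This contradicts the choice of $M$.
\end{proof}

\subsection{An example with canonical singularities}

\begin{proof}[Proof of Theorem \ref{T_canonical}]
We return to the surface $\Sigma$ of Section \ref{s_cusp}. Let $G$ act on $\mathbb P^1$, with coordinate $w$, by the same M\"obius transformations as on $z_1$. The quotient $(\mathbb H^2\times\mathbb P^1)/G$ is a $\mathbb P^1$-bundle over $\Sigma\setminus B$. It carries the foliation $dw=0$ and the section $w=z_1$.

Move a given cusp to infinity. Its stabiliser multiplies $t=w-z_1$ by constants, in the same way as it multiplies $dz_1$, and the foliation is defined by $dt+dz_1$. Let $s$ be a local equation of $B$. We extend the bundle over each cusp in two ways. Taking $t$ as the fibre coordinate gives a bundle $P\to\Sigma$, and taking $y=st$ gives a bundle $p\colon X\to\Sigma$. Both are smooth projective threefolds. Let $\F_P$ and $\F$ be the induced foliations.

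A logarithmic vector field $\xi$ on $(\Sigma,B)$ lifts to the vector fields
\[
\xi-\xi(z_1)\,\partial_t\ \text{ on }P,\qquad
\xi+\Big(\frac{\xi(s)}s\,y-s\,\xi(z_1)\Big)\partial_y\ \text{ on }X .
\]
These are regular and generate the foliations in codimension one. So the canonical divisors of both foliations are the pull-back of $K_\Sigma+B$, compatibly over $\Sigma\setminus B$, and the two foliations have the same discrepancies. Where $t$ is finite, $\F_P$ is defined by a closed logarithmic form whose residues are proportional to $\mu$ and $\mu'$. In the coordinate $x=1/t$, it is defined by $dx/x-x\,dz_1$. Thus $\F_P$ has simple singularities, so it is canonical \cite[Lemma 2.9]{CS21}. Hence $\F$ is canonical.

Let $T\subset X$ be the closure of the section $w=z_1$. Its normal bundle is $\cO(A)$, where $A=B-W$, and $A$ has degree $-1$ on each component of $B$. Over an analytic neighbourhood of each cusp, $X$ is the union of the total space of $\cO(A)$, with zero section $T$, and of a section $T_\infty\sim T-p^*A$ with normal bundle $\cO(-A)$. By Lemma \ref{l_zariski}, $T-p^*A$ is semi-ample over $\overline\Sigma$. It defines a contraction $f\colon X\to Z$ onto a projective variety, whose exceptional locus is the curve $T\cap p^{-1}(B)$. The divisor $K_\F$ is the pull-back of the ample divisor $K_{\overline\Sigma}$ under $X\to Z\to\overline\Sigma$.

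The divisor $D=T$ is $f$-anti-ample. On the total space of $\cO(A)$ we have $\cO(T)\cong p^*\cO(A)$, so restriction to $T$ gives a surjection
\[
\bigoplus_{m\ge0}f_*\cO_X(mT)\longrightarrow\bigoplus_{m\ge0}\pi_*\cO_\Sigma(mA),
\]
where we identify $f(T)$ with $\overline\Sigma$. If the $D$-flop existed, the second algebra would be finitely generated. By Lemma \ref{l_surface}, $\pi_*A=-\pi_*W$ would then be $\Q$-Cartier, which it is not.
\end{proof}

\end{document}
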